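\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{algor}[dfn]{Algorithm}
\newtheorem{lemma}[dfn]{Lemma}
\newtheorem{ex}[dfn]{Example}

\renewcommand{\qed}{$\blacksquare$}
\newcommand{\dia}{$\diamond$}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\HH}{\mathbf{H}}

\title[Circuits Are the Limit]{Counting Real Roots in Logarithmic Time:\\ Circuits Are the Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $n\geq 2$ and $t$. Consider real $n\times n$ polynomial systems with at most $t$ exponent vectors, affinely spanning $\R^n$ and having entries bounded by $d$. We show that, under a hypothesis on the hardness of integer factoring, the positive roots of all such systems can be counted with $(\log d)^{O(1)}$ arithmetic operations if and only if $t\leq n+2$. The lower bound holds already for a pair of trinomials. The upper bound is unconditional, needs no genericity, and also gives polynomial bit complexity for integer coefficients. We prove as well that detecting real roots of univariate $t$-nomials with $(t\log d)^{O(1)}$ operations would refute a variant of the Shub--Smale $\tau$-Conjecture.
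\end{abstract}

\maketitle

\section{Introduction}
The number of isolated positive roots of a sparse polynomial system is bounded independently of its degree. One therefore hopes to count these roots at a cost that is only polylogarithmic in the degree. Rojas and Ye achieved this for univariate trinomials and raised the question of how far it extends \cite{ry}. Rojas later did so, in the Turing model and in any fixed dimension, for generic systems supported on circuits, and observed that one more monomial seems to make the problem far more difficult \cite{rojas}. Here we give a reason why circuits should be the last easy case.

Let $A=\{a_1,\ldots,a_t\}\subset\{-d,\ldots,d\}^n$, with $d\geq 2$, and assume throughout that $A$ lies in no affine hyperplane. A real $n\times t$ matrix $C=[c_{i,j}]$ defines a system $F=(f_1,\ldots,f_n)$ via $f_i:=\sum_j c_{i,j}x^{a_j}$. We call $F$ a {\em $t$-nomial $n\times n$ system}, allowing coefficients to be zero. Its {\em positive} roots are those in the open orthant $\R^n_+$. To {\em count} roots means to output their number, without multiplicity, or the symbol $\infty$.

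An {\em arithmetic operation} is an addition, subtraction, multiplication, division, or sign test on real numbers, as in the Blum--Shub--Smale model \cite{bcss}. An algorithm may use a fixed finite set of real constants. Our lower bounds also allow unlimited free preprocessing of $A$: See Section \ref{sub:trees}.

If $\mathbf{P}_\R=\mathbf{NP}_\R$ then, for fixed $n$ and $t$, the existence of a positive root can be decided with $(\log d)^{O(1)}$ operations. So a lower bound must, for now, rest on some hypothesis. Ours says that factoring $pq$ is hard, and stays hard when a moderately large divisor of $p-1$ is known.

\begin{dfn}\label{dfn:hyp}
Let $\cP_\ell$ be the set of primes below $2^\ell$ and $\cP_\ell(e):=\{p\in\cP_\ell \mid p\equiv 1 \bmod e\}$. Fix an integer $\kappa\geq 1$. Call a sequence $(e_\ell)$ of positive integers {\em weak} if, for some $c$ and infinitely many $\ell$, either $\cP_\ell(e_\ell)$ is empty or some Boolean circuit of size at most $\ell^c$ factors $pq$ with probability at least $1/6$. Here $p\in\cP_\ell(e_\ell)$ and $q\in\cP_{\kappa\ell}$ are independent and uniformly random.

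{\em Hypothesis $\HH(r,\kappa)$} asserts that the constant sequence $1$ is not weak, and that some sequence with $e_\ell\geq 2^{\ell/r}$ is not weak either. \dia
\end{dfn}

\begin{thm}\label{thm:main}
Fix $n\geq 1$ and $t\geq n+1$.
\begin{enumerate}
\item Suppose $t\leq n+2$. Then we can count the roots in $\R^n_+$, and in $(\R^*)^n$, of {\em any} $t$-nomial $n\times n$ system with $O(\log d)$ arithmetic operations. For integer coefficients of absolute value at most $H$ we can also do so with $(\log(dH))^{O(1)}$ bit operations.
\item Suppose $n\geq 2$, $t\geq n+3$, and $\HH(2,\kappa)$ holds for some $\kappa$. Then no algorithm can decide whether a $t$-nomial $n\times n$ system has a positive root with $(\log d)^{O(1)}$ arithmetic operations. When $n=2$ this is already so for the systems
\[ \left(u_1x_1^d+u_2x_2^d-1,\; x_1+x_2-1\right). \]
\item If $n\geq 3$ and $t\geq n+4$ then the same lower bound also follows from $\HH(3,1)$, in which the two primes have the same size.
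\end{enumerate}
\end{thm}

\noindent
The proof is completed in Section \ref{sub:proof}. Assertion (1) comes from Algorithm \ref{algor:main}. Assertions (2) and (3) come from the unconditional theorem below.

For $r,e\geq 2$ and $w\in\R^r_+$, let $F_{e,w}$ be the $(2r+1)$-nomial $r\times r$ system given by
\begin{align*}
f_1&:=x_1^{e+1}/w_1+x_2^{e+1}/w_2+x_3+\cdots+x_r-1,\\
f_2&:=x_1+\cdots+x_r-1,\\
f_i&:=x_i^e-w_i \qquad (3\leq i\leq r).
\end{align*}
For an integer, or a polynomial over $\Z$, let $\tau(\cdot)$ be the least number of additions, subtractions, and multiplications needed to build it from $1$ and the variables.

\begin{thm}\label{thm:primes}
Fix $r\geq 2$ and a finite set of real constants. Suppose that $T$ arithmetic operations suffice to decide, for every $w\in\R^r_+$, whether $F_{e,w}$ has a positive root. Then there is a nonzero integer $M$ with
\[ \tau(M)=O((T+\log e)\log e) \]
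that is divisible by every prime $p\leq e^r$ satisfying $p\equiv 1\bmod e$.
\end{thm}

\begin{rem}
The first half of $\HH(r,\kappa)$ is the usual assumption that factoring is hard for polynomial-size circuits. The second half is a search version of the $\Phi$-Hiding Assumption of Cachin, Micali, and Stadler \cite{cms}, except that our circuits may depend on $e_\ell$. Moduli for which a fixed power of $2$ divides $p-1$ underlie the cryptosystem of \cite{jl}. See \cite{xsh} for recent cryptanalysis of $\Phi$-hiding.

For $N=pq$ and $p\approx N^\beta$, lattice methods factor $N$ once $e\geq N^{\beta(1-\beta)}$ \cite{cop,how}. So $\HH(2,1)$ is false, and Assertion (2) is of interest for $\kappa\geq 2$. In $\HH(2,2)$ and $\HH(3,1)$ one may take $e\approx N^{1/6}$, whereas the lattice thresholds are respectively $N^{2/9}$ and $N^{1/4}$. We know of no polynomial-size attack on either hypothesis. \dia
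\end{rem}

\begin{ex}\label{ex:cubic}
Take $r=e=2$ and $w_1,w_2\in(0,1)$. The cubic $x_1^3/w_1+x_2^3/w_2=1$ meets the line $x_1+x_2=1$ in $\R^2_+$ exactly when $\sqrt{w_1}+\sqrt{w_2}\geq 1$. An algorithm can detect this wall only by evaluating a multiple of $(w_1+w_2-1)^2-4w_1w_2$. Putting $w_i=\alpha_i^2$ turns that polynomial into
\[ (\alpha_1+\alpha_2-1)(\alpha_1+\alpha_2+1)(\alpha_1-\alpha_2-1)(\alpha_1-\alpha_2+1). \]
One line matters for positive roots, but the algorithm must pay for all four. For general $e$ it pays for $e^2$ lines. Modulo a prime $p\equiv 1\bmod e$ these lines are all defined over $\F_p$, and if $p\leq e^2$ they cover more than half of $\F_p^2$. \dia
\end{ex}

In one variable our method does not reach a fixed number of terms. It does give the following result when $t$ is part of the input.

\begin{thm}\label{thm:uni}
Suppose we can decide whether a real univariate $t$-nomial of degree $d$ has a real root with $(t\log d)^{O(1)}$ arithmetic operations. Then, for every $k\geq 2$, there is a nonzero polynomial in $\C[z]$ with at least $2^k$ distinct integer roots that can be built from $1$, $z$, and a single root of unity by $k^{O(1)}$ ring operations.
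\end{thm}

\noindent
The $\tau$-Conjecture of Shub and Smale \cite{ss} forbids such polynomials when the root of unity is absent. Theorem \ref{thm:uni} is thus a lower bound under the formally stronger conjecture that one root of unity does not help.

Let us place these results among earlier work. Univariate trinomials are handled in \cite{ry} with $O(\log^2 d)$ arithmetic operations. In the Turing model and for fixed $n$, real feasibility of a single $(n+2)$-nomial is in $\mathbf{P}$ \cite{brs}, and \cite{rojas} counts the roots of $(n+2)$-nomial systems under a genericity condition on minors of $C$. The latter paper leaves open the detection of infinitely many roots when that condition fails. Assertion (1) settles this for every fixed $n$, although we do not track the dependence on $n$.

For univariate {\em integer} polynomials, Sagraloff isolates all real roots with a number of arithmetic operations polynomial in $t$, $\log d$, and $\log\log H$ \cite{sag}. (See \cite{mei} for consequences concerning the counting hierarchy.) Theorem \ref{thm:uni} indicates that even this mild dependence on $H$ cannot be dropped.

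As for hardness, the $\mathbf{NP}$-hardness results of \cite{brs} need $n$ to grow. Those of Plaisted \cite{pla} need $t$ to grow, and concern complex roots. We are not aware of an earlier super-polylogarithmic lower bound, even a conditional one, with both $n$ and $t$ fixed. Note that the difficulty has nothing to do with the number of roots: A pair of trinomials has at most $5$ isolated positive roots \cite{lrw}, and our systems have at most $2$.

Our lower bounds follow a classical route. A computation tree must evaluate a multiple of the equation of any wall it detects (see, e.g., \cite{bcs,bcss}). Shub and Smale used this to pass from algorithms to easily computed integers \cite{ss}, and Lipton showed how straight-line programs with many roots lead to factoring on average \cite{lip}. What is new here is that a single wall, for a single pair of trinomials, splits into enough lines to fill up a finite plane. The proof of Theorem \ref{thm:uni} also borrows Plaisted's encoding of independent choices by roots of unity of coprime orders \cite{pla}. Our algorithm builds on the combination, from \cite{rojas}, of Gale duality \cite{bs} with linear forms in logarithms.

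\begin{rem}
We do not determine the {\em bit} complexity of the case $t=n+3$. Our lower bounds concern operation counts that are independent of the coefficients, so they do not exclude time polynomial in $\log(dH)$ for integer inputs. Univariate tetranomials also remain open, in both models. \dia
\end{rem}

\section{Background}\label{sec:back}
\subsection{Computation Trees}\label{sub:trees}
Fix a finite set $\cC\subset\R$ containing $0$ and $1$. A {\em computation tree} is a finite rooted tree with two kinds of internal nodes. The first kind applies one of $+,-,\times,/$ to inputs, elements of $\cC$, or values computed earlier on the path. The second kind branches three ways on the sign of such a value. Leaves are labelled by outputs, and no admissible input may cause a division by zero.

Once $A$ is fixed, an algorithm that decides a question about $C$ within $T$ arithmetic operations unfolds into such a tree, of depth $O(T)$. Our lower bounds use only the existence of these trees. In them, $O$-constants may depend on $\cC$.

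We will use two trivial estimates. A polynomial built with $S$ ring operations has degree at most $2^S$, and an integer $m$ with $|m|\leq B$ satisfies $\tau(m)=O(\log B)$ for $B\geq 2$. We also need the following standard fact.

\begin{lemma}\label{lemma:sz}\cite{schwartz}
A nonzero complex polynomial of degree $D$ in $m$ variables vanishes on at most a fraction $D/B$ of the grid $\{0,\ldots,B-1\}^m$. \qed
\end{lemma}

\subsection{Gale Dual Form for Arbitrary Coefficients}\label{sub:gale}
Suppose $t\leq n+2$, and let $\widehat{A}$ be the $(n+1)\times t$ matrix with columns $(1,a_j)^\top$. It has rank $n+1$. If $t=n+1$, set $b:=0$. If $t=n+2$, let $b\in\Z^t$ be the vector of signed maximal minors of $\widehat{A}$. In both cases $b$ spans the right nullspace of $\widehat{A}$, and $|b_j|\leq (n+1)!\,d^n$. Define
\[ L(y):=\sum_{j=1}^t b_j\log y_j,\qquad
P:=\Big\{y\in\R^t_+ \;\Big|\; Cy=0,\ \sum_j y_j=1\Big\}. \]
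The set $P$ is bounded, convex, and open in its affine span. The following is a special case of Gale duality \cite{bs}.

\begin{lemma}\label{lemma:gale}
The positive roots of $F$ are in bijection with $Z:=\{y\in P\mid L(y)=0\}$.
\end{lemma}

\noindent
{\bf Proof:} The map $\widehat{A}^\top$ is injective, with image $b^\perp$. So $y\in\R^t_+$ satisfies $L(y)=0$ exactly when $y=\rho\cdot(x^{a_1},\ldots,x^{a_t})$ for some $(\rho,x)\in\R^{n+1}_+$, and this pair is then unique. The condition $\sum_j y_j=1$ determines $\rho$ from $x$. Finally, $Cy=0$ is equivalent to $F(x)=0$. \qed

\subsection{Semi-algebraic Computations of Bounded Format}\label{sub:elem}
In this subsection and in Section \ref{sec:algor}, $n$ is fixed and $O$-constants may depend on $n$. Call a condition, set, function, or number {\em elementary} if it is defined by a first-order formula over the ordered field $\R$, taken from a finite list depending only on $n$, whose only parameters are the entries of $C$ and $b$. Here $b$ enters as a vector of real numbers, never as an exponent. Thus $L$ is not elementary, but its gradient is.

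\begin{prop}\label{prop:elem}\mbox{}
\begin{enumerate}
\item An elementary condition can be checked by finding the signs of $O(1)$ fixed integer polynomials at $(C,b)$.
\item An elementary set has $O(1)$ connected components. Each is elementary, is connected by piecewise $C^1$ paths, and contains an elementary point. If the set depends on a further real parameter then these points can be chosen as elementary functions of it.
\item An elementary set of dimension at most $1$ is a disjoint union of $O(1)$ elementary points and $O(1)$ images of injective elementary $C^1$ maps on $(0,1)$.
\item An elementary number is a root of a nonzero polynomial of degree $O(1)$ that can be found with $O(1)$ operations. Its coefficients are values at $(C,b)$ of integer polynomials from a fixed finite list.
\item A positive elementary function $\gamma$ on $(0,1)$ satisfies $\gamma(s)\sim cs^\nu$ as $s\to 0^+$, where $c>0$ is elementary and $\nu$ lies in a fixed finite subset of $\Q$.
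\end{enumerate}
\end{prop}

\noindent
{\bf Proof:} Assertions (1)--(3) follow from quantifier elimination and cell decomposition, applied once and for all with $(C,b)$ treated as variables \cite{bpr,bcr}.

For (4), take a quantifier-free definition of the number and specialize $(C,b)$. Discard the polynomials that become identically zero. One of the others must vanish at the number, since otherwise the formula would hold on an interval. So we may take their product.

For (5), the same reasoning shows that $(s,\gamma(s))$ lies on a plane curve of degree $O(1)$. The Newton--Puiseux Theorem then yields $c$ and $\nu$, and $c=\lim_{s\to 0^+}s^{-\nu}\gamma(s)$ is elementary. \qed

\subsection{Linear Forms in Logarithms}
Let $h(\cdot)$ denote the absolute logarithmic height. A coarse form of the Baker--W\"ustholz estimate is enough for us.

\begin{thm}\label{thm:bw}\cite{bw}
Suppose $c_1,\ldots,c_t$ are positive real algebraic numbers generating a field of degree at most $D$, and $b_1,\ldots,b_t$ are integers of absolute value at most $B$, with $B\geq 3$. If $\Lambda:=\sum_j b_j\log c_j$ is nonzero then
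\[ \log|\Lambda|\geq -K(t,D)(\log B)\prod_{j=1}^t\max\{1,h(c_j)\}, \]
where $K(t,D)$ is effectively computable. \qed
\end{thm}

\section{Walls and Their Conjugates}\label{sec:walls}
Our first lemma extracts a short straight-line program over $\Z$ from any tree whose output jumps along a wall.

\begin{lemma}\label{lemma:wall}
Let $\varphi:\R^m\to\R^{m'}$ be a polynomial map with integer coefficients. Let $\lambda\in\Z[\alpha_1,\ldots,\alpha_m]$ have degree $1$, with the coefficient of some variable equal to $1$. Let $U\subseteq\R^m$ be an open set meeting $\{\lambda=0\}$.

Suppose a computation tree of depth $T$, with inputs $w=(w_1,\ldots,w_{m'})$, runs on all of $\varphi(U)$. Suppose also that its output on $\varphi(\alpha)$ is not constant in $\alpha$ near any point of $U\cap\{\lambda=0\}$.

Then there is a polynomial $Q\in\Z[Y,w]$, in $w$ and $O(1)$ further variables $Y$, such that $\tau(Q)=O(T)$ and $Q(Y,\varphi(\alpha))$ is a nonzero multiple of $\lambda$ in $\Z[Y,\alpha]$.
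\end{lemma}

\noindent
{\bf Proof:} We first deal with the constants. Let $\xi=(\xi_1,\ldots,\xi_s)$ be a transcendence basis of $\Q(\cC)$ over $\Q$, and let $\theta$ be a primitive element of $\Q(\cC)$ over $\Q(\xi)$, of degree $D$. After multiplying $\theta$ by a nonzero element of $\Z[\xi]$, we may assume that its monic minimal polynomial has coefficients in $\Z[\xi]$. Then $R:=\Z[\xi,\theta]$ is a free $\Z[\xi]$-module with basis $1,\theta,\ldots,\theta^{D-1}$. Every element of $\cC$ is a quotient of two elements of $R$.

Using the usual rules for fractions, and never cancelling, attach a numerator and a denominator in $R[w]$ to every value used in the tree. Let $\cQ$ be the finite set of all these polynomials. No division by zero occurs, so by induction along the path, the denominator of a value is nonzero at every input that reaches it. Hence the path followed by an input is determined by the signs of the members of $\cQ$ at that input.

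Each operation of the tree costs at most $4$ ring operations in $R[w]$. Each of those costs $O(1)$ ring operations on coordinates with respect to our basis. So every member of $\cQ$ has the form
\[ \sum_{i=0}^{D-1}Q_i(\xi,w)\,\theta^i,\qquad Q_i\in\Z[Y_1,\ldots,Y_s,w],\quad \tau(Q_i)=O(T). \]

Now let $\Pi$ be the product of those $q\circ\varphi$, with $q\in\cQ$, that are not the zero polynomial. If $\alpha\in U$ and $\Pi(\alpha)\neq 0$, then every $q\circ\varphi$ has constant sign near $\alpha$, so the output is constant near $\alpha$. Therefore $\Pi$ vanishes on $U\cap\{\lambda=0\}$, a non-empty open subset of a hyperplane. It follows that some nonzero $q\circ\varphi$ vanishes on the whole hyperplane.

Write $q=\sum_i Q_i(\xi,w)\theta^i$ as above. Solve $\lambda=0$ for a variable with coefficient $1$ and substitute into $q\circ\varphi$. This substitution is defined over $\Z$ and yields the zero polynomial. Since the $\theta^i$ form a basis and the $\xi_j$ are algebraically independent, it also annihilates each $Q_i(Y,\varphi(\alpha))$. So $\lambda$ divides each of these polynomials in $\Z[Y,\alpha]$. At least one of them is nonzero, and we take $Q$ to be the corresponding $Q_i$. \qed

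\medskip
Next we locate a wall for the systems $F_{e,w}$.

\begin{lemma}\label{lemma:family}
For $\alpha\in\R^r_+$ put $\sigma:=1-\alpha_3-\cdots-\alpha_r$ and $\lambda:=\alpha_1+\cdots+\alpha_r-1$. Let
\[ U:=\{\alpha\in\R^r_+\mid \sigma>\max\{\alpha_1,\alpha_2\}\}. \]
Then $U$ is open and contains $\R^r_+\cap\{\lambda=0\}$. For $\alpha\in U$ and $w=(\alpha_1^e,\ldots,\alpha_r^e)$, the system $F_{e,w}$ has $2$, $1$, or $0$ positive roots according as $\lambda$ is positive, zero, or negative.
\end{lemma}

\noindent
{\bf Proof:} The first assertion holds because $\lambda=0$ means $\sigma=\alpha_1+\alpha_2$.

On $\R^r_+$, the equations $f_2=\cdots=f_r=0$ say that $x_i=\alpha_i$ for $i\geq 3$ and that $x_1+x_2=\sigma$. So the positive roots correspond to the solutions $x_1\in(0,\sigma)$ of $\psi(x_1)=\sigma$, where
\[ \psi(x_1):=\frac{x_1^{e+1}}{\alpha_1^e}+\frac{(\sigma-x_1)^{e+1}}{\alpha_2^e}. \]
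The function $\psi$ is strictly convex on $[0,\sigma]$. Its values at the endpoints are $\sigma(\sigma/\alpha_2)^e$ and $\sigma(\sigma/\alpha_1)^e$, and both exceed $\sigma$. Its derivative vanishes at $x_1=\sigma\alpha_1/(\alpha_1+\alpha_2)$, where it takes the value $\sigma\big(\sigma/(\alpha_1+\alpha_2)\big)^e$. This minimum is less than, equal to, or greater than $\sigma$ according as $\lambda=\alpha_1+\alpha_2-\sigma$ is positive, zero, or negative. \qed

\medskip
The conjugates of this wall are plentiful over suitable finite fields.

\begin{lemma}\label{lemma:lines}
Suppose $Q\in\Z[Y_1,\ldots,Y_s,w_1,\ldots,w_r]$, and that $G:=Q(Y,\alpha_1^e,\ldots,\alpha_r^e)$ is divisible by $\alpha_1+\cdots+\alpha_r-1$ in $\Z[Y,\alpha]$. Let $p\leq e^r$ be a prime with $p\equiv 1\bmod e$. Then $G$ vanishes at more than half of the points of $\F_p^{s+r}$.
\end{lemma}

\noindent
{\bf Proof:} The group $\F_p^*$ has a subgroup $\mu$ of order $e$. Multiplying each $\alpha_i$ by an element of $\mu$ does not change the value of $G$. So, for every value of $Y$, the polynomial $G$ vanishes on all the hyperplanes
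\[ \{\alpha\in\F_p^r\mid \zeta_1\alpha_1+\cdots+\zeta_r\alpha_r=1\},\qquad \zeta\in\mu^r. \]
These $e^r$ hyperplanes are distinct, so we may select $p$ of them. Each has $p^{r-1}$ points, and any two share at most $p^{r-2}$ points. Their union thus has at least $p\cdot p^{r-1}-\binom{p}{2}p^{r-2}>p^r/2$ points. \qed

\medskip
\noindent
{\bf Proof of Theorem \ref{thm:primes}:} By Lemma \ref{lemma:family}, we may apply Lemma \ref{lemma:wall} with $\varphi(\alpha)=(\alpha_1^e,\ldots,\alpha_r^e)$. We obtain a nonzero polynomial $G$ as in Lemma \ref{lemma:lines}, with $s=O(1)$. Computing the $\alpha_i^e$ by repeated squaring gives $\tau(G)=O(T+\log e)$.

Set $B:=8(\deg G+(s+r)e^r)$. Since $\deg G\leq 2^{\tau(G)}$, we have $\log B=O(T+\log e)$. Draw $a$ uniformly from $\{0,\ldots,B-1\}^{s+r}$, and let $p\leq e^r$ be a prime with $p\equiv 1\bmod e$.

The distribution of $a\bmod p$ is within total variation distance $(s+r)p/B$ of uniform. By Lemma \ref{lemma:sz}, the integer $G(a)$ is zero with probability at most $(\deg G)/B$. These two quantities sum to at most $1/8$. So Lemma \ref{lemma:lines} shows that $G(a)$ is a {\em nonzero} multiple of $p$ with probability at least $3/8$.

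Now draw $m:=\lceil 3r\log e\rceil$ such points independently, the logarithm being natural. The probability that some admissible prime divides none of the nonzero values obtained is at most $e^r(5/8)^m$. This is less than $1$, because $3\log(8/5)>1$. Fix points for which no prime is missed, and let $M$ be the product of the nonzero values of $G$ at these points. Then
\[ \tau(M)=O(m(\tau(G)+\log B))=O((T+\log e)\log e). \quad\text{\qed} \]

\begin{rem}
The proof used only that the output is not locally constant along the wall. So Theorem \ref{thm:primes} still holds if the answers are required to be correct only on a dense set of $w$, such as the rational points or the complement of a hypersurface. \dia
\end{rem}

\section{An Algorithm for All Circuit Systems and Its Complexity}\label{sec:algor}
We return to the case $t\leq n+2$ and the notation of Sections \ref{sub:gale} and \ref{sub:elem}. By a {\em comparison} we mean finding the sign of $L(c)$ at an elementary point $c\in\R^t_+$. Apart from computing $b$, our algorithm will consist of $O(1)$ elementary checks and $O(1)$ comparisons.

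\begin{lemma}\label{lemma:compare}
A comparison takes $O(\log d)$ arithmetic operations. If $C$ has integer entries of absolute value at most $H$, it can also be done with $(\log(dH))^{O(1)}$ bit operations.
\end{lemma}

\noindent
{\bf Proof:} By Proposition \ref{prop:elem} (4), we can find monic polynomials $g_j$ of degree $O(1)$ with $g_j(c_j)=0$. The algebra
\[ \R[X_1,\ldots,X_t]/(g_1(X_1),\ldots,g_t(X_t)) \]
has dimension $O(1)$. Write $b=b^+-b^-$ with $b^\pm$ non-negative. The binary digits of $b^\pm$ can be found with $O(\log d)$ operations. Repeated squaring in this algebra then reduces $X^{b^+}-X^{b^-}$ to a polynomial $q$ of degree $O(1)$, using $O(\log d)$ operations. Now $L(c)$ has the same sign as $q(c)$. That sign is given by a fixed first-order formula in $(C,b)$ and the coefficients of $q$, so $O(1)$ further operations determine it.

For integer $C$, Proposition \ref{prop:elem} (4) shows that each $c_j$ is algebraic, of degree $O(1)$ and height $O(\log(dH))$. Theorem \ref{thm:bwdummy} then gives an explicit $E=O(\log^{t+1}(dH))$ such that either $L(c)=0$ or $|L(c)|>2^{-E}$. It therefore suffices to approximate $L(c)$ within $2^{-E}/3$. The numbers $c_j$, $1/c_j$, and $|b_j|$ are all at most $(dH)^{O(1)}$, so $E+O(\log(dH))$ bits of each $c_j$ and of each $\log c_j$ are enough. Bisection, using Proposition \ref{prop:elem} (1) with the midpoint as one more parameter, gives the former in polynomial time. Standard methods \cite{brent} give the latter. \qed

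\begin{lemma}\label{lemma:curve}
Let $\Gamma\subset\R^t_+$ be an elementary set of dimension at most $1$. With $O(1)$ elementary checks and comparisons we can count the zeros of $L$ on $\Gamma$, and determine which signs $L$ takes on $\Gamma$.
\end{lemma}

\noindent
{\bf Proof:} Split $\Gamma$ into points and arcs $\gamma:(0,1)\to\R^t_+$ as in Proposition \ref{prop:elem} (3). Each point needs one comparison. On an arc, the derivative $(L\circ\gamma)'=\sum_j b_j\gamma_j'/\gamma_j$ is elementary. After subdividing and reparametrizing, we may thus assume that it has constant sign on each arc.

If this sign is $0$ then $L$ is constant on the arc, and one comparison at $\gamma(1/2)$ suffices. Otherwise $L\circ\gamma$ is strictly monotonic, and we need only the signs of its two limits. By Proposition \ref{prop:elem} (5) we have $\gamma_j(s)\sim c_js^{\nu_j}$ as $s\to 0^+$, so
\[ L(\gamma(s))=\Big(\sum_j b_j\nu_j\Big)\log s+L(c)+o(1). \]
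If $\sum_j b_j\nu_j\neq 0$ then the limit is infinite, with sign opposite to that of this sum. If not, the limit is $L(c)$ and we use one comparison. The other endpoint is treated in the same way. \qed

\medskip
This settles the case $\dim P\leq 1$, which includes every $C$ of rank $n$. When $\dim P\geq 2$, the extreme values of $L$ may be approached only at the boundary of $P$. We capture them on a curve.

\begin{lemma}\label{lemma:extreme}
There is an elementary set $\Gamma\subseteq P$ of dimension at most $1$ with the following property: $L$ takes a positive (resp.\ negative) value on $P$ if and only if it does so on $\Gamma$.
\end{lemma}

\noindent
{\bf Proof:} For $s>0$, the set $P_s:=\{y\in P\mid y_j\geq s \text{ for all } j\}$ is compact. For $J\subseteq\{1,\ldots,t\}$, let $P_{s,J}$ consist of those $y\in P_s$ with $\{j\mid y_j=s\}=J$. Each $P_{s,J}$ is open in an affine subspace. Let $K_{s,J}$ be the critical set of the restriction of $L$ to $P_{s,J}$, with a $0$-dimensional $P_{s,J}$ counted as critical.

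These sets are elementary with parameter $s$. The function $L$ is constant on each of their connected components, since its derivative vanishes along piecewise $C^1$ paths there. Choose a point in each component as in Proposition \ref{prop:elem} (2). Let $\Gamma$ be the set of all chosen points, over all $s$ and $J$. It is a union of $O(1)$ images of semi-algebraic subsets of $\R$, so $\dim\Gamma\leq 1$.

If $P_s\neq\emptyset$ then the maximum of $L$ on $P_s$ is attained on some $K_{s,J}$, and hence on $\Gamma$. The same holds for the minimum. Since $P=\bigcup_{s>0}P_s$, we are done. \qed

\begin{algor}\label{algor:main}\mbox{}\\
{\bf Input:} Any $t$-nomial $n\times n$ system $F$ with $t\leq n+2$.\\
{\bf Output:} The number of positive roots of $F$, possibly $\infty$.\\
{\bf Description:}
\begin{itemize}
\item[0.] Compute $b$ and $\dim P$. If $P=\emptyset$ then output $0$ and stop.
\item[1.] If $\dim P\leq 1$ then apply Lemma \ref{lemma:curve} to $P$, output the number of zeros found, and stop.
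\item[2.] Apply Lemma \ref{lemma:curve} to the set $\Gamma$ of Lemma \ref{lemma:extreme}. If $L$ takes both positive and negative values on $\Gamma$ then output $\infty$ and stop.
\item[3.] Let $K$ be the critical set of $L$ on $P$. Using one comparison for each connected component of $K$, find the components on which $L$ vanishes.
\item[4.] If each of these components is a single point then output their number. Otherwise output $\infty$.
\end{itemize}
\end{algor}

\begin{lemma}\label{lemma:algor}
Algorithm \ref{algor:main} is correct, and meets both complexity bounds in Assertion (1) of Theorem \ref{thm:main}.
\end{lemma}

\noindent
{\bf Proof:} By Lemma \ref{lemma:gale} we must count $Z$. Steps 0 and 1 are clearly correct, so assume $\dim P\geq 2$.

If $L$ takes both signs on $P$ then $P\setminus Z$ is disconnected. No finite set disconnects an open convex set of dimension at least $2$, so $Z$ is infinite. This justifies Step 2.

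If we reach Step 3 then Lemma \ref{lemma:extreme} gives $L\geq 0$ on $P$ or $L\leq 0$ on $P$. Every point of $Z$ is then an extremum of $L$, and thus lies in $K$. As $L$ is constant on each component of $K$, the set $Z$ is exactly the union of the components found in Step 3. So Step 4 is correct.

The algorithm makes $O(1)$ elementary checks and $O(1)$ comparisons. Both bounds now follow from Proposition \ref{prop:elem} (1) and Lemma \ref{lemma:compare}. \qed

\begin{ex}
Let $f_1=f_2=1+x_1^4x_2^2+x_1^2x_2^4-cx_1^2x_2^2$ with $c>0$. Here $\dim P=2$, and $b$ is proportional to $(1,1,1,-3)$. With this normalization of $b$, the function $L$ has a single critical point on $P$, where it attains its maximum $3\log(c/3)$. The algorithm outputs $\infty$ in Step 2 if $c>3$. It outputs $1$ or $0$ in Step 4 according as $c=3$ or $c<3$. \dia
\end{ex}

\section{Factoring, Integer Roots, and Proving Theorems \ref{thm:main} and \ref{thm:uni}}

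\subsection{The Proof of Theorem \ref{thm:main}}\label{sub:proof}
For $\R^n_+$, Assertion (1) is Lemma \ref{lemma:algor}. For $(\R^*)^n$, we add the counts for the $2^n$ systems $F(\pm x_1,\ldots,\pm x_n)$.

For Assertions (2) and (3) it suffices to prove the following claim for all $r\geq 2$ and $\kappa\geq 1$: {\em If the existence of a positive root of $F_{e,w}$ can be decided with $(\log e)^{O(1)}$ arithmetic operations, then $\HH(r,\kappa)$ is false.}

Indeed, for $n\geq r$ we may append the polynomials $x_{r+1}-1,\ldots,x_n-1$ to $F_{e,w}$. This gives an $(n+r+1)$-nomial $n\times n$ system, with $d=e+1$, whose support affinely spans $\R^n$. Its coefficients are computed from $w$ with $O(1)$ operations. Larger $t$ are reached by adding monomials with coefficient $0$. The cases $r=2$ and $r=3$ then give Assertions (2) and (3).

To prove the claim, take any sequence with $e_\ell\geq 2^{\ell/r}$. We must show that either $(e_\ell)$ or the constant sequence $1$ is weak. We may assume that $\cP_\ell(e_\ell)\neq\emptyset$ for all large $\ell$, so that $e_\ell<2^\ell\leq e_\ell^r$.

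Fix a large $\ell$. Theorem \ref{thm:primes} gives a nonzero integer $M$, with $\tau(M)=\ell^{O(1)}$, that is divisible by every prime in $\cP_\ell(e_\ell)$. Given an integer $N$, we can run the straight-line program for $M$ modulo $N$ and then compute $\gcd(M,N)$. For any $j\geq\ell$, and inputs $N<2^{(\kappa+1)j}$, this takes a Boolean circuit of size $j^{O(1)}$, with exponent independent of $\ell$ and $j$. The circuit factors $N=pq$ whenever exactly one of the primes $p,q$ divides $M$.

Let $\pi_j$ be the fraction of the primes in $\cP_j$ that divide $M$. Since $M\neq 0$, we have $\pi_j\to 0$ as $j\to\infty$. There are three cases.

\smallskip
\noindent
{\em Case 1: $\pi_{\kappa\ell}\leq 1/2$.} Every $p\in\cP_\ell(e_\ell)$ divides $M$, and at least half of the $q\in\cP_{\kappa\ell}$ do not. So we factor $pq$ with probability at least $1/2$.

\smallskip
\noindent
{\em Case 2: $\pi_{\kappa\ell}>1/2$ and $\kappa\geq 2$.} Let $j\geq\ell$ be the largest integer with $\pi_j>1/2$. Then $\pi_{\kappa j}\leq 1/2$. So for $p\in\cP_j$ and $q\in\cP_{\kappa j}$ we factor $pq$ with probability at least $1/4$.

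\smallskip
\noindent
{\em Case 3: $\pi_{\kappa\ell}>1/2$ and $\kappa=1$.} Define $j$ as in Case 2. Since $\ell$ is large, the Prime Number Theorem gives $\#\cP_{j+1}\leq 3\,\#\cP_j$. Hence $1/6<\pi_{j+1}\leq 1/2$. So for $p,q\in\cP_{j+1}$ we factor $pq$ with probability at least $2\pi_{j+1}(1-\pi_{j+1})>1/6$.

\smallskip
If Case 1 occurs for infinitely many $\ell$ then $(e_\ell)$ is weak. Otherwise Case 2 or Case 3 occurs for all large $\ell$. Since $j\geq\ell$, we then obtain circuits for infinitely many lengths, and the constant sequence $1$ is weak. \qed

\subsection{The Proof of Theorem \ref{thm:uni}}
Let $p_1,\ldots,p_k$ be the first $k$ odd primes. Set $E:=p_1\cdots p_k$ and $E_i:=E/p_i$, so that $p_k$ and $\log E$ are both $k^{O(1)}$. Below, $i$ runs over $\{1,\ldots,k\}$, while $j$ and $s$ run over $\{1,\ldots,p_i-1\}$. Consider
\[ f(x):=(ux^E-1)^2+\Big(z+\sum_{i,j}c_{i,j}x^{jE_i}\Big)^2. \]
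This polynomial has degree at most $2E$ and $k^{O(1)}$ terms, and its coefficients take $k^{O(1)}$ operations to compute from $(u,z,c)$. By assumption, some tree of depth $k^{O(1)}$ with inputs $(u,z,c)$ therefore decides whether $f$ has a real root.

Let $\varphi(v,z,\gamma):=\big(v^E,\,z,\,(\gamma_{i,j}v^{jE_i})_{i,j}\big)$, and suppose $(u,z,c)=\varphi(v,z,\gamma)$ with $v>0$. Since $E$ is odd, the only real root of $ux^E-1$ is $1/v$. So $f$ has a real root exactly when
\[ \lambda:=z+\sum_{i,j}\gamma_{i,j} \]
vanishes. Lemma \ref{lemma:wall}, with $U=\{v>0\}$, now yields a nonzero multiple $G=Q(Y,\varphi(v,z,\gamma))$ of $\lambda$ with $\tau(G)=k^{O(1)}$.

If $\zeta^E=1$ then the substitution $v\mapsto\zeta^{-1}v$, $\gamma_{i,j}\mapsto\zeta^{jE_i}\gamma_{i,j}$ fixes $\varphi$, and hence fixes $G$. Let $\omega$ be a primitive $E$-th root of unity, so that $\omega_i:=\omega^{E_i}$ has order $p_i$. By the Chinese Remainder Theorem, for any integers $s_1,\ldots,s_k$ we can choose $\zeta$ with $\zeta^{E_i}=\omega_i^{s_i}$ for all $i$. So $G$ is divisible over $\C$ by every form
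\[ z+\sum_{i,j}\gamma_{i,j}\,\omega_i^{js_i}. \]

Next, substitute $\gamma_{i,j}:=\sum_s(\omega_i^{-js}-1)y_{i,s}$, where the $y_{i,s}$ are new variables. For $1\leq s'\leq p_i-1$, orthogonality of characters gives
\[ \sum_j\gamma_{i,j}\,\omega_i^{js'}
=\sum_s y_{i,s}\sum_{j=0}^{p_i-1}\left(\omega_i^{j(s'-s)}-\omega_i^{js'}\right)=p_i\,y_{i,s'}. \]
In particular, the substitution is an invertible linear change of variables. It turns $G$ into a nonzero polynomial $\widetilde{G}(Y,v,z,y)$, built from $1$, $\omega$, and the variables by $S=k^{O(1)}$ ring operations. Moreover, $\widetilde{G}$ is divisible by the $2^k$ distinct forms
\[ z+p_1y_{1,s_1}+\cdots+p_ky_{k,s_k},\qquad (s_1,\ldots,s_k)\in\{1,2\}^k. \]

Finally, take a nonzero coefficient of $\widetilde{G}$ as a polynomial in $z$, and multiply it by all pairwise differences of these $2^k$ forms. The result is a nonzero polynomial in $(Y,v,y)$ of degree at most $2^S+4^k$. By Lemma \ref{lemma:sz}, it is nonzero at some integer point with coordinates in $\{0,\ldots,2^S+4^k\}$. Each coordinate costs $O(S+k)$ operations to build, and there are $k^{O(1)}$ coordinates.

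Specializing $(Y,v,y)$ to this point turns $\widetilde{G}$ into a nonzero polynomial in $z$ with at least $2^k$ distinct integer roots. It is built from $1$, $z$, and $\omega$ by $k^{O(1)}$ ring operations. \qed

\makeatletter
\@ifundefined{r@thm:bw}{}{\immediate\write\@auxout{\string\newlabel{thm:bwdummy}{\csname r@thm:bw\endcsname}}}
\makeatother

\end{document}
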